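\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Algebraic independence of quadrics]{Algebraic independence of the quadrics through a projective manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algebraic relations among the quadrics containing a non-degenerate complex projective manifold of dimension $n$ and codimension $c$ are studied by means of the secant and tangent lines through a general point. Hartshorne's conjecture predicts that there are no such relations if $n\geq 2c+1$. We prove that there are none as soon as $n\geq c+2\lceil\log_2c\rceil$. This covers the whole range of the conjecture and reaches almost down to half the dimension of the ambient space. As a consequence, these manifolds lie on at most $2c-1$ independent quadrics. The spinor tenfold shows that the bound on $n$ is optimal for $c=5$.
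\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be a smooth, irreducible and non-degenerate complex projective variety of dimension $n$ and codimension $c\geq1$. We are concerned with the rational map $\Phi$ defined on $\PP^N$ by the quadrics containing $X$. Hartshorne conjectured in \cite{hartshorne} that $X$ is a complete intersection if $n\geq2c+1$. If so, a basis of these quadrics is algebraically independent, that is, $\Phi$ is dominant.

Landsberg obtained restrictions on the syzygies of these quadrics when $c$ is smaller than roughly $n/3$ (see \cite{landsberg}). Ionescu and Russo proved Hartshorne's conjecture when the quadrics cut out $X$ as a scheme (see \cite{ionescu-russo}). Following \cite{bogomolov-deoliveira}, De Oliveira and Langdon conjectured that for $n\geq2c-1$ the quadrics generate the algebra of twisted symmetric differentials of $X$, and they proved it for complete intersections and in codimension two (see \cite{deoliveira-langdon}). Other consequences of Hartshorne's conjecture have been studied recently in \cite{fedorov1} and \cite{fedorov2}. We know of no published proof of the algebraic independence for an arbitrary manifold with $n\geq2c+1$.

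We make no assumption on the base locus of $\Phi$, which may be singular and much bigger than $X$. In particular, $X$ need not contain any line. Two facts make up for this:

- If $\Phi$ is not dominant then every point of $\PP^N$ is singular for some quadric containing $X$, and for a general point this quadric is singular along all the secant lines through it;

- If $n-c$ is large then the tangent lines through a general point form a large complete family, along which the Barth--Larsen theorem controls the characteristic classes coming from $X$.

Relations do occur when $n-c$ is small. For $c\geq3$, the $\binom{c+1}{2}$ quadrics containing the Segre embedding $\PP^1\times\PP^c\subset\PP^{2c+1}$ satisfy the Pl\"ucker relations, and here $n-c=1$. The ten quadrics containing the spinor tenfold in $\PP^{15}$ satisfy one quadratic relation, and here $n-c=5$.

Our results are as follows. We show in Theorem \ref{thm:main} that the quadrics containing $X$ are algebraically independent if
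$$n\geq c+2\lceil\log_2c\rceil.$$
This proves the prediction of Hartshorne's conjecture (see Corollary \ref{cor:hartshorne}) in a range that is much wider for large $c$, since it asks for $n\geq N/2+O(\log N)$ instead of $n>2N/3$. In the same range, Castelnuovo's bound $\binom{c+1}{2}$ on the number of quadrics drops to $2c-1$ (see Corollary \ref{cor:number}). A version for singular varieties is given in Corollary \ref{cor:singular}. We do not prove that the quadrics form a regular sequence, and we do not know whether the logarithm can be replaced by a constant (see Question \ref{q:constant}).

The proof starts from the secant lines contracted by $\Phi$, which are a standard tool for maps defined by quadrics (see for instance \cite{ein-sb}). Our model is Russo's Divisibility Property for manifolds whose entry loci are quadrics (see \cite[Theorem 2.8]{russo}) and, above all, Nash's proof of it by a computation in the topological $K$-theory of a quadric (see \cite{nash1}; cf. \cite{nash2}). Here nothing is known about the entry loci. Nevertheless, we show that a relation among the quadrics produces a vector bundle, on the locus of points whose tangent space contains a general point, that fits in the same exact sequence as a spinor bundle. The class of this bundle comes from $X$, so Larsen's theorem moves the computation to a projective space.

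\section{Preliminaries and first results}

We work over $\CC$. A \emph{manifold} $X\subset\PP^N$ is a smooth, irreducible and non-degenerate projective variety of dimension $n\geq1$ and codimension $c=N-n\geq1$. Let $U:=\CC^{N+1}$, and let $\hat X\subset U$ be the affine cone over $X$. For $x\in\hat X-\{0\}$, let $\hat T_x\subset U$ be the tangent space of $\hat X$ at $x$. It has dimension $n+1$ and depends only on $[x]\in X$. These spaces form a subbundle $\hat T\subset U\otimes\OO_X$.

Let $SX\subset\PP^N$ be the secant variety of $X$, and let $S\subset U$ be the cone over $SX$. Thus $S$ is the closure of the image of the addition map
$$\alpha:(\hat X-\{0\})\times(\hat X-\{0\})\to U,\qquad \alpha(x,y)=x+y.$$
The secant defect of $X$ is $\delta:=2n+1-\dim(SX)$. Therefore
\begin{equation}\label{eq:delta}
\dim(S)=2n+2-\delta\qquad\text{and}\qquad\delta\geq n-c+1.
\end{equation}
When $\delta\geq1$, we put $r:=\lfloor(\delta-1)/2\rfloor$.

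Let $I_2:=H^0(\PP^N,\mathcal I_X(2))$. We regard its elements as symmetric bilinear forms on $U$. We say that \emph{the quadrics containing $X$ are algebraically independent} if some (equivalently, every) basis of $I_2$ is algebraically independent. For $p\in U$, let
$$M_p:=\{Q\in I_2\mid Q(p,\cdot)=0\}.$$

\begin{proposition}\label{prop:quadrics}
In the above setting:
\begin{enumerate}
\item[(i)] the quadrics containing $X$ are algebraically independent if and only if $M_p=0$ for general $p\in U$;
\item[(ii)] $Q(x,\hat T_x)=0$ for every $Q\in I_2$ and every $x\in\hat X-\{0\}$;
\item[(iii)] if $p=x+y$ with $x,y\in\hat X-\{0\}$ and $\hat T_x+\hat T_y=U$, then $Q(\hat T_x,\hat T_x)=Q(\hat T_y,\hat T_y)=0$ for every $Q\in M_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the Jacobian criterion. Let $x(t)$ be a holomorphic arc in $\hat X$ with $x(0)=x$. Differentiating $Q(x(t),x(t))=0$ at $t=0$, we get
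$$Q(x,x')=0\qquad\text{and}\qquad Q(x',x')+Q(x,x'')=0.$$
The first equation gives (ii). In (iii), the linear form $Q(x,\cdot)=-Q(y,\cdot)$ vanishes on both $\hat T_x$ and $\hat T_y$ by (ii), so it is zero. The second equation now gives $Q(x',x')=0$ for every $x'\in\hat T_x$, and the same holds at $y$.
\end{proof}

We will need two classical theorems.

\begin{theorem}[\cite{fulton-hansen}; see also {\cite[Ch. I]{zak}}]\label{thm:fh}
If $X\subset\PP^N$ is a manifold with $\delta\geq1$, then $SX$ is the union of the embedded tangent spaces of $X$.
\end{theorem}

\begin{theorem}[\cite{larsen}; see also {\cite[\S 3.2]{lazarsfeld}}]\label{thm:larsen}
If $X\subset\PP^M$ is a smooth irreducible projective variety of dimension $n$, then $\pi_i(\PP^M,X)=0$ for $i\leq2n-M+1$. In particular, $H^i(\PP^M,\ZZ)\to H^i(X,\ZZ)$ is bijective for $i\leq2n-M$.
\end{theorem}

\subsection{The tangent spaces passing through a general point}

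Assume $\delta\geq1$. Let
$$\mathcal T:=\{([x],p)\in X\times U\mid p\in\hat T_x\}$$
be the total space of $\hat T$, which is smooth and irreducible of dimension $2n+1$. By Theorem \ref{thm:fh}, the second projection is a surjective proper morphism $\tau:\mathcal T\to S$. We identify its fibre over $p$ with
$$F_p:=\{[x]\in X\mid p\in\hat T_x\}.$$

By generic smoothness, there is a dense open subset $S^\circ$ of the smooth locus of $S$ over which both $\alpha$ and $\tau$ are smooth. We will shrink $S^\circ$ when necessary. For every $p\in S^\circ$, the scheme $F_p$ is non-empty, smooth and projective, of pure dimension $\delta-1$. The smoothness of $\alpha$ gives Terracini's lemma for all the decompositions of $p$:
\begin{equation}\label{eq:terracini}
\hat T_x+\hat T_y=T_pS\quad\text{whenever $p=x+y\in S^\circ$ and $x,y\in\hat X-\{0\}$.}
\end{equation}

Let $x\in\hat X-\{0\}$, and let $\varphi:(\CC^{n+1},0)\to(\hat X,x)$ be a holomorphic chart. The second fundamental form $II_x:\hat T_x\times\hat T_x\to U/\hat T_x$ is defined by
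$$II_x\bigl(d\varphi_0(a),d\varphi_0(b)\bigr):=d^2\varphi_0(a,b)\bmod\hat T_x.$$
It does not depend on the chart, and it is non-zero for general $x$ because $X$ is not linear. Using the chart $\lambda\varphi$ at $\lambda x$, we get
\begin{equation}\label{eq:scaling}
II_{\lambda x}=\lambda^{-1}II_x\qquad\text{for every }\lambda\in\CC^*.
\end{equation}

The following lemma approximates every tangent line through $p$ by secant lines through $p$.

\begin{lemma}\label{lem:arc}
Let $p\in S^\circ$ and $[x]\in F_p$. Let $\varphi$ be a chart at $x$, and write $p=d\varphi_0(b_0)$. Then:
\begin{enumerate}
\item[(i)] $T_pS=\im(d\varphi_0)+\im(d^2\varphi_0(b_0,\cdot))$;
\item[(ii)] there is a holomorphic arc $\gamma(t)$ in $\CC^{n+1}$ such that $\gamma(0)=0$, $\gamma'(0)=b_0$ and
$$p=\frac{\varphi(\gamma(t))}{2t}-\frac{\varphi(\gamma(-t))}{2t}\qquad\text{for every small }t\neq0.$$
\end{enumerate}
\end{lemma}

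\begin{proof}
The function
$$\sigma(a,b,t):=\frac{\varphi(a+tb)-\varphi(a-tb)}{2t}$$
is holomorphic near $(0,b_0,0)$ and even in $t$, so it is a holomorphic function of $(a,b,t^2)$. It takes values in $S$, and $\sigma(a,b,0)=d\varphi_a(b)$. Thus $\sigma(\cdot,\cdot,0)$ is the composition of $\tau$ with the submersion $(a,b)\mapsto([\varphi(a)],d\varphi_a(b))\in\mathcal T$. As $\tau$ is smooth over $S^\circ$, the differential of $\sigma(\cdot,\cdot,0)$ at $(0,b_0)$ has image $T_pS$. This is (i).

Since $S$ is smooth at $p$, the implicit function theorem gives holomorphic germs $a(u)$ and $b(u)$ such that $a(0)=0$, $b(0)=b_0$ and $\sigma(a(t^2),b(t^2),t)=p$. Then $\gamma(t):=a(t^2)+tb(t^2)$ satisfies (ii).
\end{proof}

\subsection{A divisibility result}

Let $K(Y)$ denote the Grothendieck group of algebraic vector bundles on a smooth quasi-projective scheme $Y$. The relation in the next lemma is the one used in \cite{nash1} when $F$ is a quadric.

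\begin{lemma}\label{lem:K}
Let $X\subset\PP^N$ be a manifold with $\delta\geq1$, and let $F\subset X$ be a smooth closed subscheme of dimension at least $r$. Let $\mathcal E$ be a vector bundle of rank $m$ on $F$ that fits in an exact sequence
$$0\to\mathcal E\to\OO_F^{\oplus2m}\to\mathcal E(1)\to0.$$
If the class of $\mathcal E$ lies in the image of $K(X)\to K(F)$, then $2^r$ divides $m$.
\end{lemma}

\begin{proof}
Let $h:=c_1(\OO_X(1))$. A general linear projection embeds $X$ in $\PP^M$, where $M=2n+1-\delta$. As $2r\leq\delta-1=2n-M$, Theorem \ref{thm:larsen} has two consequences. First, $H^{2j}(X,\QQ)=\QQ h^j$ for $j\leq r$. Secondly, since $\PP^r$ is a CW complex of dimension $2r$, a linear inclusion $\PP^r\subset\PP^M$ is homotopic to a continuous map $g:\PP^r\to X$. Then $\eta:=g^*h$ is the hyperplane class of $\PP^r$.

Let $\xi\in K(X)$ restrict to the class of $\mathcal E$, and write $\ch_j(\xi)=a_jh^j$ with $a_j\in\QQ$ for $j\leq r$. The exact sequence gives
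$$\ch(\mathcal E)=\frac{2m}{1+\exp(h)}\qquad\text{in }H^*(F,\QQ).$$
As $h^j\neq0$ on $F$ for $j\leq r$, the number $a_j$ is the coefficient of $t^j$ in the power series $2m/(1+\exp(t))$. Put $z:=\exp(\eta)-1$. Then the topological class $g^*\xi$ satisfies
$$\ch(g^*\xi)=\frac{2m}{2+z}=\sum_{j=0}^r(-1)^j\frac{m}{2^j}\,z^j\qquad\text{in }H^*(\PP^r,\QQ).$$
The Chern character maps the topological $K$-group of $\PP^r$ onto the lattice with basis $1,z,\dots,z^r$ (see for instance \cite{atiyah}). Therefore $m/2^r$ is an integer.
\end{proof}

\section{Algebraic independence}

The main result of the paper is the following:

\begin{theorem}\label{thm:main}
Let $X\subset\PP^N$ be a manifold of dimension $n$ and codimension $c$. If
$$n\geq c+2\lceil\log_2c\rceil,$$
then the quadrics containing $X$ are algebraically independent.
\end{theorem}

\begin{remark}
In order to apply Lemma \ref{lem:K} we need a vector bundle on the whole of $F_p$, and not only on a dense open subset. So the key point is to prove that a certain map has constant rank. This is done in Lemma \ref{lem:rank}.
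\end{remark}

\subsection{Separating distributions}

Assume $\delta\geq1$.

\begin{definition}\label{def:separating}
A \emph{separating distribution} is an algebraic subbundle $V\subsetneq TS^\circ$, for a suitable choice of $S^\circ$, such that for every $p\in S^\circ$:
\begin{enumerate}
\item[(a)] $p\in V_p$;
\item[(b)] whenever $p=x+y$ with $x,y\in\hat X-\{0\}$, the images of $\hat T_x$ and $\hat T_y$ in $W_p:=T_pS/V_p$ meet only in $0$.
\end{enumerate}
\end{definition}

We do not ask $V$ to be integrable. Note that $\hat T_x\subset T_pS$ for every $[x]\in F_p$ by Lemma \ref{lem:arc}(i). Let $\mathcal E_{x,p}\subset W_p$ denote the image of $\hat T_x$.

\begin{lemma}\label{lem:rank}
Let $V$ be a separating distribution. For every $p\in S^\circ$ and every $[x]\in F_p$:
\begin{enumerate}
\item[(i)] $\dim(W_p)=2\dim(\mathcal E_{x,p})$;
\item[(ii)] $II_x(p,\cdot)$ induces an isomorphism $\mathcal E_{x,p}\to W_p/\mathcal E_{x,p}$.
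\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$, $b_0$ and $\gamma$ be as in Lemma \ref{lem:arc}. For small $t\neq0$, Lemma \ref{lem:arc}(ii) writes $p$ as a sum of two non-zero points of $\hat X$. The tangent spaces at these points are the images of $d\varphi_{\gamma(t)}$ and $d\varphi_{\gamma(-t)}$, and they lie in $T_pS$ by \eqref{eq:terracini}. Composing $d\varphi_{\gamma(t)}$ with the projection $T_pS\to W_p$, we get a holomorphic family of linear maps
$$E_t=E_0+tE'+O(t^2):\CC^{n+1}\to W_p.$$
Here $\im(E_0)=\mathcal E_{x,p}$, and $E'$ is induced by $d^2\varphi_0(b_0,\cdot)$. Let
$$\bar E':\CC^{n+1}\to W_p/\im(E_0)$$
be the map induced by $E'$. It is surjective by Lemma \ref{lem:arc}(i). Put $m:=\rk(E_0)$, and let $s$ be the rank of the restriction of $\bar E'$ to $\ker(E_0)$. As $\ker(E_0)$ has codimension $m$, we have $\rk(\bar E')\leq m+s$. Hence
\begin{equation}\label{eq:upper}
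\dim(W_p)\leq2m+s.
\end{equation}

On the other hand, choose $v_1,\dots,v_m\in\CC^{n+1}$ such that the $E_0(v_i)$ are independent, and $w_1,\dots,w_s\in\ker(E_0)$ such that the $\bar E'(w_j)$ are independent. When $t$ tends to $0$, the vectors $E_t(v_i)$ and $t^{-1}E_t(w_j)$ tend to the $m+s$ independent vectors $E_0(v_i)$ and $E'(w_j)$. So $\rk(E_t)\geq m+s$ for small $t\neq0$. Since $\im(E_t)\cap\im(E_{-t})=0$ by Definition \ref{def:separating}(b), we get
\begin{equation}\label{eq:lower}
\dim(W_p)\geq2m+2s.
\end{equation}

It follows from \eqref{eq:upper} and \eqref{eq:lower} that $s=0$ and $\dim(W_p)=2m$, proving (i). As $s=0$, the surjection $\bar E'$ factors through $\CC^{n+1}/\ker(E_0)\cong\mathcal E_{x,p}$. The resulting map is the one induced by $II_x(p,\cdot)$, and it is bijective because both spaces have dimension $m$.
\end{proof}

\begin{proposition}\label{prop:divisibility}
Let $X\subset\PP^N$ be a manifold with $\delta\geq1$. Then every separating distribution has even corank $2m$, where $2^r$ divides $m$ and $0<m\leq n-\delta$.
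\end{proposition}

\begin{proof}
Let $W:=TS^\circ/V$ and $\mathcal T^\circ:=\tau^{-1}(S^\circ)$, and let $\rho:\mathcal T^\circ\to X$ be the projection. By Lemma \ref{lem:rank}(i), $W$ has even rank $2m>0$ and the natural map $\rho^*\hat T\to\tau^*W$ has rank $m$ at every point. Hence its image is a subbundle $\mathcal E\subset\tau^*W$ of rank $m$.

Fix $p\in S^\circ$. For $[x]\in F_p$, let $x^*$ be the element of the fibre of $\OO_X(1)$ at $[x]$ such that $x^*(x)=1$. Then $(\lambda x)^*=\lambda^{-1}x^*$. In view of \eqref{eq:scaling}, the rule
$$v\otimes x^*\mapsto II_x(p,v)$$
does not depend on the representative $x$. By Lemma \ref{lem:rank}(ii), it identifies $\mathcal E_{|F_p}(1)$ with the quotient of $W_p\otimes\OO_{F_p}$ by $\mathcal E_{|F_p}$. So we get an exact sequence
$$0\to\mathcal E_{|F_p}\to W_p\otimes\OO_{F_p}\to\mathcal E_{|F_p}(1)\to0.$$

The restriction $K(\mathcal T)\to K(\mathcal T^\circ)$ is surjective because $\mathcal T$ is smooth, and the pull-back $K(X)\to K(\mathcal T)$ is bijective because $\mathcal T$ is a vector bundle over $X$. Therefore the class of $\mathcal E_{|F_p}$ comes from $K(X)$. As $\dim(F_p)=\delta-1\geq r$, Lemma \ref{lem:K} shows that $2^r$ divides $m$.

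Finally, let $([x],p)\in\mathcal T^\circ$ be a general point. Then $II_x(p,p)$ is a non-zero element of $T_pS/\hat T_x$. As $p\in\hat T_x\cap V_p$, Lemma \ref{lem:rank}(ii) shows that this element is killed by the surjection $T_pS/\hat T_x\to W_p/\mathcal E_{x,p}$. Hence $m\leq\dim(S)-(n+1)-1=n-\delta$ by \eqref{eq:delta}.
\end{proof}

\subsection{Proof of the main result}

We distinguish two cases, according to whether $SX$ fills the ambient space or not. The quadrics only play a role in the second one.

\begin{proposition}\label{prop:proper}
Let $X\subset\PP^N$ be a manifold with $\delta\geq1$. If $SX\neq\PP^N$ then there exists a separating distribution.
\end{proposition}

\begin{proof}
Let $B_p:T_pS\times T_pS\to U/T_pS$ be the second fundamental form of $S$ at $p\in S^\circ$, and let $V_p:=\{v\in T_pS\mid B_p(v,\cdot)=0\}$. Since $X$ is non-degenerate and $S\neq U$, the cone $S$ is not a linear space. So after shrinking $S^\circ$ the spaces $V_p$ form a proper subbundle of $TS^\circ$. Furthermore, $p\in V_p$ because $S$ is a cone.

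Let $p=x+y$ with $x,y\in\hat X-\{0\}$. If $x(s)$ and $y(t)$ are arcs in $\hat X$ through $x$ and $y$, then $x(s)+y(t)$ lies in $S$ and its mixed second derivative is zero. Hence $B_p(\hat T_x,\hat T_y)=0$. Now let $a\in\hat T_x$ and $b\in\hat T_y$ be such that $a-b\in V_p$. Then $B_p(a,\hat T_y)=0$ and $B_p(a,\hat T_x)=B_p(b,\hat T_x)=0$. Therefore $a\in V_p$ by \eqref{eq:terracini}, which gives Definition \ref{def:separating}(b).
\end{proof}

\begin{proposition}\label{prop:filling}
Let $X\subset\PP^N$ be a manifold with $\delta\geq1$ and $SX=\PP^N$. If the quadrics containing $X$ are algebraically dependent, then the spaces
$$V_p:=\bigcap_{Q\in M_p}\ker(Q)\subset U$$
form a separating distribution.
\end{proposition}

\begin{proof}
In this case $T_pS=U$. After shrinking $S^\circ$, the spaces $M_p$ have constant dimension, which is positive by Proposition \ref{prop:quadrics}(i). After shrinking again, the spaces $V_p$ form a proper subbundle of $TS^\circ$. We have $p\in V_p$ by the definition of $M_p$.

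Let $p=x+y$ with $x,y\in\hat X-\{0\}$, so that $\hat T_x+\hat T_y=U$ by \eqref{eq:terracini}. Let $a\in\hat T_x$ and $b\in\hat T_y$ be such that $a-b\in V_p$, and let $Q\in M_p$. By Proposition \ref{prop:quadrics}(iii), we have $Q(a,\hat T_x)=0$ and $Q(a,\hat T_y)=Q(b,\hat T_y)=0$. Therefore $a\in\ker(Q)$ for every $Q\in M_p$, which gives Definition \ref{def:separating}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:delta} and the hypothesis, $\delta-1\geq n-c\geq2\lceil\log_2c\rceil$. Hence $\delta\geq1$ and
$$2^r\geq c>n-\delta.$$
So there is no separating distribution, by Proposition \ref{prop:divisibility}. We deduce from Proposition \ref{prop:proper} that $SX=\PP^N$, and then from Proposition \ref{prop:filling} that the quadrics containing $X$ are algebraically independent.
\end{proof}

We now draw the consequences announced in the introduction.

\begin{corollary}\label{cor:hartshorne}
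If $X\subset\PP^N$ is a manifold with $n\geq2c+1$, then the quadrics containing $X$ are algebraically independent.
\end{corollary}

\begin{proof}
Let $k:=\lceil\log_2c\rceil$. It is enough to check that $c+1\geq2k$. This is clear if $k=0$, and otherwise $c+1\geq2^{k-1}+2\geq2k$.
\end{proof}

\begin{corollary}\label{cor:number}
Let $X\subset\PP^N$ be a manifold with $n\geq c+2\lceil\log_2c\rceil$. Then:
\begin{enumerate}
\item[(i)] $\dim(I_2)\leq2c-1$;
\item[(ii)] restriction to the tangent spaces embeds the polynomial ring $\operatorname{Sym}(I_2)$ in the algebra $\bigoplus_{j\geq0}H^0(X,\operatorname{Sym}^j(\Omega_X(1)))$.
\end{enumerate}
\end{corollary}

\begin{proof}
We saw in the proof of Theorem \ref{thm:main} that $SX=\PP^N$.

(i) Let $x,y\in\hat X$ be general points. Then $p:=x+y$ is a general point of $U$, so the map $I_2\to U^*$ given by $Q\mapsto Q(p,\cdot)$ is injective. By Proposition \ref{prop:quadrics}(ii), its image lies in the sum $\hat T_x^\perp+\hat T_y^\perp$ of the annihilators, which has dimension at most $2c$. Moreover, the image vanishes on $x-y$, as $Q(x+y,x-y)=0$. Since $X$ is non-degenerate we have $y\notin\hat T_x$, so $\hat T_x^\perp$ does not vanish on $x-y$. Hence the image has dimension at most $2c-1$.

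(ii) By Proposition \ref{prop:quadrics}(ii), every $Q\in I_2$ induces a quadratic form on the bundle $\hat T/\OO_X(-1)=T_X(-1)$. This defines the homomorphism. An element of its kernel gives a polynomial on $U$ vanishing on every $\hat T_x$, and hence on $U$ by Theorem \ref{thm:fh}. So this element is zero by Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:singular}
Let $X\subset\PP^N$ be an irreducible non-degenerate projective variety of dimension $n$ and codimension $c\geq1$, whose singular locus has dimension $s\geq-1$. If $n\geq c+2\lceil\log_2c\rceil+s+1$, then the quadrics containing $X$ are algebraically independent.
\end{corollary}

\begin{proof}
The section $X'$ of $X$ by $s+1$ general hyperplanes is a manifold satisfying the hypothesis of Theorem \ref{thm:main}. An irreducible non-degenerate variety does not lie on a reducible quadric, so at each step the restriction of quadrics to the hyperplane is injective. Thus a basis of $I_2$ restricts to linearly independent quadrics containing $X'$. These are algebraically independent, and hence so is the basis.
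\end{proof}

\begin{remark}\label{rem:spinor}
For the spinor tenfold in $\PP^{15}$ we have $c=5$, $\delta=6$ and $r=2$. Its ten quadrics map $\PP^{15}$ onto a quadric hypersurface of $\PP^9$. So the hypothesis $n\geq11$ of Theorem \ref{thm:main} for $c=5$ cannot be weakened, and Corollary \ref{cor:hartshorne} fails for $n=2c$. In this example $2^r=m=n-\delta=4$, so Proposition \ref{prop:divisibility} is sharp as well.
\end{remark}

We know of no manifold with $n-c\geq6$ whose quadrics are algebraically dependent. This suggests the following:

\begin{question}\label{q:constant}
Are the quadrics containing a manifold $X\subset\PP^N$ algebraically independent whenever $n\geq c+6$?
\end{question}

Our method cannot decide this, as it only gives a divisibility condition on $m$. In any case, the smoothness of $X$ has to be used in high codimension, as the following example shows.

\begin{example}
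Let $X\subset\PP^{16j-1}$ be the join of $j\geq2$ spinor tenfolds lying in independent linear spaces. Then $n=11j-1$ and $c=5j$, so $n\geq2c+1$. The cone $\hat X$ is a product of $j$ cones of dimension $11$ with isolated singularities, so the singular locus of $X$ has codimension $11$. Nevertheless, the quadrics containing $X$ satisfy $j$ quadratic relations, one for each factor.
\end{example}

\end{document}
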